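# Exact solution of the R-matrix bootstrap for the 2d O(N) model with a boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically, for all $N\ge3$, the allowed regions of the R-matrix bootstrap for the 2d $O(N)$ model, which were known from numerics. A pair of reflection amplitudes is allowed if and only if it satisfies one explicit integral inequality. Each boundary point is realized by a unique R-matrix, which we give together with dual functions proving its optimality. For the sigma model with $O(k)\times O(N-k)$ symmetry, the boundary consists of a new family of non-integrable R-matrices joining the integrable ones. Up to sign it has exactly one vertex, which identifies the unexplained vertex seen numerically. For $k\neq N/2$ the integrable R-matrix that appeared to be a second vertex is not one, since the tangent is continuous there, with a logarithmic modulus of continuity. For the block diagonal ansatz and the periodic Yang-Baxter bulk we prove that the whole boundary is integrable. We also prove that extended analyticity turns the Neumann solution into a vertex.

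## 1 Introduction

### 1.1 The R-matrix bootstrap program

The two dimensional S-matrix bootstrap [1] asks which amplitudes are compatible with analyticity, crossing and unitarity. With $O(N)$ symmetry they form a convex set, and integrable theories sit at special points of its boundary [2,3,4]. Kruczenski and Murali [5] posed the same question for the reflection matrix of a boundary, keeping the bulk S-matrix fixed.

They computed numerically the allowed values of two reflection amplitudes in three cases. In two of them the curve agreed with a family of integrable R-matrices. The third case is the non-linear sigma model (NLSM) with diagonal reflection. There they located the integrable solutions of [7,8] on the curve, one of them at an apparent vertex, and found another vertex that they could not identify. The rest of that curve had no analytic description. To our knowledge, none of the three curves has since been derived.

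Here we solve all three problems. Crossing reduces each of them to the properties of one explicit function $w$. The main observation is that, after a conformal map, $w$ is a Pick function, namely it sends the upper half-plane to itself. The associated positive spectral measures then provide exact solutions of the dual problem.

Proving optimality with dual functions is the strategy of [4,5]. It was carried out analytically for the free S-matrix in [4], and reflection with a free bulk was solved in [5]. Solving a two-channel crossing equation through a ratio of amplitudes goes back to the static model [11]. Our dual functions are analogous to Lempert's left inverses of extremal discs [12].

In the rest of this section we state the constraints and solve crossing. Section 2 gives the allowed regions. Section 3 solves the dual problem, which proves the statements of section 2, and then treats extended analyticity. Some estimates are left to the appendices.

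### 1.2 The 2d O(N) model, bulk S-matrices and constraints on the R-matrix

Let $S_I,S_+,S_-$ be the isoscalar, symmetric and antisymmetric bulk amplitudes. For the NLSM [9], with $\lambda=2\pi/(N-2)$,

$$
S_I=-F_{\pi+\lambda}F_{2\pi},\qquad \frac{S_-}{S_I}=\frac{\theta-i\pi}{\theta+i\pi},\qquad \frac{S_+}{S_-}=\frac{\theta-i\lambda}{\theta+i\lambda},
$$

$$
F_a(\theta)=\frac{\Gamma(\frac{a+i\theta}{2\pi})\,\Gamma(\frac{a-i\theta}{2\pi}+\frac12)}{\Gamma(\frac{a-i\theta}{2\pi})\,\Gamma(\frac{a+i\theta}{2\pi}+\frac12)} .
\tag{1.1}
$$

For the periodic Yang-Baxter solution (pYB) [3,10], with $N=2\cosh\nu$,

$$
\frac{S_+}{S_I}=\frac{\sinh\nu(1+i\theta/\pi)}{\sinh\nu(1-i\theta/\pi)} .
\tag{1.2}
$$

On the real axis its $S_I$ is an analytic periodic phase with $S_I(-\theta)=1/S_I(\theta)$ and $S_I(0)=1$. We need nothing else about it.

We write $\theta=i\pi y$. The physical region is the strip $\Sigma=\{0<\mathrm{Re}\,y<\frac12\}$. It is bounded by the physical line $y=it$, $t\in\mathbb R$, and by the crossing line $\mathrm{Re}\,y=\frac12$. An R-matrix is *admissible* if:

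* It is analytic and bounded in $\Sigma$, continuous up to the crossing line, and hermitian for real $y$.
* $RR^\dagger\le 1$ almost everywhere on the physical line.
* It obeys the Ghoshal-Zamolodchikov crossing equation [6] on the crossing line. This says that the trace, symmetric traceless and antisymmetric parts of $R(y)$ equal those of $R(1-y)$ multiplied by $S_I$, $S_+$ and $-S_-$ respectively, evaluated at rapidity $i\pi(1-2y)$.

Neither integrability nor saturation of unitarity is assumed. The three cases of [5] are:

* **(D)** NLSM bulk and diagonal $R$, with $k$ entries $R_1$ and $N-k$ entries $R_2$, where $1\le k\le N/2$.
* **(B)** NLSM bulk, $N$ even, and $R$ made of $N/2$ blocks $\begin{pmatrix}A&iB\\-iB&A\end{pmatrix}$. Here $R_{1,2}=A\pm B$ and $k=N/2$.
* **(P)** pYB bulk and diagonal $R$ as in (D).

We use the parameters

$$
\alpha=\frac{N}{2(N-2)},\qquad \beta=1-\frac{2k}{N},\qquad \gamma=\alpha\beta,\qquad \tanh\eta=\beta\coth\nu .
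\tag{1.3}
$$

Note that $\alpha>\frac12$ and $0\le\beta<1$. The parameter $\eta$ is real because $\beta\le (N-2)/N<\tanh\nu$.

### 1.3 The 2d O(N) model, general solution of crossing

Let $R_0$ be the $O(N)$ invariant solution given in appendix A. It is a phase on the physical line, and $r_j=R_j/R_0$ is analytic and bounded in $\Sigma$ whenever $R$ is admissible.

By (1.1) and (1.2), the crossing factor of the traceless part divided by $S_I$ equals $q(y)/q(1-y)$, where

$$
q_D=\frac{y}{\alpha-y},\qquad q_B=y,\qquad q_P=\sinh 2\nu y .
\tag{1.4}
$$

Write

$$
r_1=f+(1+\beta)\,q\,g,\qquad r_2=f-(1-\beta)\,q\,g ,
\tag{1.5}
$$

so that $f=\frac kN r_1+\frac{N-k}{N}r_2$. Crossing then says that $f$ and $g$ are invariant under $y\to1-y$ on the crossing line. By Morera's theorem they extend to invariant analytic functions on $0<\mathrm{Re}\,y<1$. Equivalently, they are analytic functions of $\zeta=\sin\pi y$ in the half-plane $\mathrm{Re}\,\zeta>0$. We call such functions *crossing symmetric*.

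Now define

$$
w_D=(\gamma+y)\,\Gamma(\alpha+y)\Gamma(\alpha-y),\qquad w_B=y,\qquad w_P=\sinh(2\nu y+\eta).
\tag{1.6}
$$

In each case

$$
w(\pm y)=u\pm(1\pm\beta)\,q\,v ,
\tag{1.7}
$$

where $q,u,v$ are evaluated at $y$, and $u,v$ are the crossing symmetric functions

| case | $v$ | $u$ |
|---|---|---|
| (D) | $\Gamma(\alpha+y)\Gamma(\alpha+1-y)$ | $\beta v$ |
| (B) | $1$ | $0$ |
| (P) | $\cosh\eta$ | $\sinh\eta\,\cosh\nu(1-2y)/\cosh\nu$ |

Setting $g=vb$ and $f=a+ub$, the general solution of crossing becomes

$$
r_1=a+b\,w(y),\qquad r_2=a+b\,w(-y),
\tag{1.8}
$$

with $a,b$ crossing symmetric.

Appendix B shows that $R$ is admissible exactly when $|r_j|\le1$ on the physical line and $a,b$ are real analytic functions in the Smirnov class $\mathcal N$ of the half-plane. This is the class of functions for which a bound on the boundary values implies the same bound inside.

## 2 The allowed regions

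For $p\in\mathbb R$ define

$$
d\rho_y(t)=\frac{\sin\pi y\,\cosh\pi t}{\sin^2\pi y+\sinh^2\pi t}\,dt,\qquad
\Lambda_p(y)=\int_{-\infty}^{\infty}\log|p+w(it)|\;d\rho_y(t).
\tag{2.1}
$$

For real $y$, $d\rho_y$ is the Poisson probability measure of the half-plane at the point $\zeta$. The function $\Lambda_p$ is crossing symmetric, and on the physical line its real part is $\log|p+w(\pm it)|$. Therefore

$$
R^{(p)}_{1,2}(y)=R_0(y)\,e^{-\Lambda_p(y)}\,\big[p+w(\pm y)\big],\qquad R^{(\infty)}_{1,2}=R_0 ,
\tag{2.2}
$$

are admissible and saturate unitarity.

Fix $0<y_1<\frac12$. Section 3.1 shows that $w(y_1)>w(-y_1)$ and appendix A that $R_0(y_1)\ne0$. Any real pair can thus be written uniquely as

$$
R_{1,2}(y_1)=R_0(y_1)\,\big[a_0+b_0\,w(\pm y_1)\big].
\tag{2.3}
$$

Our main result is the following.

**Theorem.** *In each of the cases (D), (B) and (P), the pair (2.3) is attained by an admissible R-matrix if and only if*

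$$
\int_{-\infty}^{\infty}\log\big|a_0+b_0\,w(it)\big|\;d\rho_{y_1}(t)\le0 .
\tag{2.4}
$$

*The allowed region is strictly convex. Each of its boundary points is attained by exactly one admissible R-matrix, namely one of the $\pm R^{(p)}$ with $p\in\mathbb R\cup\{\infty\}$.*

In particular, the extremal R-matrices do not depend on $y_1$.

The symmetry ansatz can also be dropped. Averaging an arbitrary admissible $N\times N$ matrix over $O(k)\times O(N-k)$, or over $U(N/2)$, gives an admissible matrix of the forms above. So (2.4) bounds the corresponding normalized partial traces. If the bound is saturated, the average is unitary on the physical line. Unitary matrices are extreme points of the unit ball, so the original matrix must equal its average.

We now describe each case. The lists of vertices are proved in section 3.2.

### 2.1 NLSM, diagonal R-matrix

The extremal R-matrices have

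$$
\frac{R_1}{R_2}=\frac{p+(\gamma+y)\,\Gamma(\alpha+y)\Gamma(\alpha-y)}{p+(\gamma-y)\,\Gamma(\alpha+y)\Gamma(\alpha-y)} .
\tag{2.5}
$$

The value $p=\infty$ is the Neumann solution.

At $p=0$ the ratio is $(\gamma+y)/(\gamma-y)$. This is the ratio of the integrable solution of [7,8], which in the form used in [5] has $r_1=-F_{\pi\alpha}F_{\pi(1+\gamma)}$. By (1.8), that solution is $R^{(0)}$ times an inner function, namely a CDD factor. Its $r_1$ is bounded away from zero in $\Sigma$, so the factor is just a sign.

No other member of the family is integrable. The component of the boundary Yang-Baxter equation that exchanges two flavors from different blocks reads

$$
(\theta-\theta')(R_1R_1'-R_2R_2')=(\theta+\theta')(R_1R_2'-R_2R_1'),
$$

where $R_j'=R_j(\theta')$. Unless $R_1=R_2$, it forces $y(R_1+R_2)/(R_1-R_2)$ to be constant. For (2.5) this quantity is $\gamma+p/[\Gamma(\alpha+y)\Gamma(\alpha-y)]$, which is constant only for $p=0$.

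Up to the overall sign, the region has **exactly one vertex**, located at

$$
p_*=-\gamma\,\Gamma(\alpha)^2 .
\tag{2.6}
$$

There $R_1(y_1)$ and $R_2(y_1)$ have opposite signs, and $R_1=-R_2$ at threshold. For $k=N/2$ this is the integrable solution. For $k<N/2$ it is not integrable, and it accounts for the unidentified vertex of [5]. In their example $N=6$, $k=1$, it is (2.2) with

$$
\frac{R_1}{R_2}=\frac{(1+2y)\,\Gamma(\frac34+y)\Gamma(\frac34-y)-\Gamma(\frac34)^2}{(1-2y)\,\Gamma(\frac34+y)\Gamma(\frac34-y)-\Gamma(\frac34)^2}.
\tag{2.7}
$$

For $k<N/2$ the integrable point $p=0$ is **not a vertex**. Write $\Lambda(p)=\Lambda_p(y_1)$, so that the boundary is $(a_0,b_0)=\pm e^{-\Lambda(p)}(p,1)$. Appendix C shows that, as $p\to0$,

$$
\Lambda'(p)-\Lambda'(0)=\frac{\sin\pi y_1}{\pi}\,\big(\mathrm{sgn}\,p-\beta+o(1)\big)\left(\frac1\pi\log\frac1{|p|}\right)^{-\frac{N}{N-2}} .
\tag{2.8}
$$

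The tangent is continuous, but it approaches its limit more slowly than any power of the distance. At finite resolution such a point looks like a shallow corner, which is consistent with its appearance as a vertex in [5].

### 2.2 NLSM, block diagonal R-matrix

Here (2.2) gives $B/A=y/p$, the ratio of the integrable family of [8]. The boundary Yang-Baxter equation is insensitive to a scalar factor, so the whole boundary is integrable. Up to sign, the only vertex is at $p=0$.

### 2.3 pYB, diagonal R-matrix

Setting $p=-\sinh(2\nu y_0+\eta)$ gives

$$
\frac{R_1}{R_2}=\frac{\sinh\nu(y_0-y)\,\cosh(\nu(y_0+y)+\eta)}{\sinh\nu(y_0+y)\,\cosh(\nu(y_0-y)+\eta)} .
\tag{2.9}
$$

This is the integrable ratio found in [5], so again the whole boundary is integrable. Formula (2.2) includes the appropriate CDD factors for every $y_0$. Up to sign, the vertices are at $p=\pm\sinh\eta$, and they coincide when $k=N/2$.

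## 3 The dual problem

### 3.1 Dual problem in the physical region

**The Pick property.** Let $T=\infty$ in cases (D) and (B), let $T=\pi/2\nu$ in case (P), and define

$$
Q=\{|\mathrm{Re}\,y|<\tfrac12,\ 0<\mathrm{Im}\,y<T\}.
$$

The function $w$ is real on the horizontal sides of $Q$. We claim that

$$
\mathrm{Im}\,w>0\quad\text{in }Q\text{ and on its open vertical sides.}
\tag{3.1}
$$

This is obvious in case (B). In case (P), $\mathrm{Im}\,w(x+it)=\cosh(2\nu x+\eta)\sin2\nu t$.

In case (D), take $y=\frac12+it$ with $t>0$. Then $v=|\Gamma(\alpha+\frac12+it)|^2>0$ and $\mathrm{Im}\,q=\alpha t/|\alpha-y|^2>0$. By (1.7) and real analyticity,

$$
\mathrm{Im}\,w(\pm\tfrac12+it)=(1\pm\beta)\,v\,\mathrm{Im}\,q>0 .
$$

Since $\alpha>\frac12$, $w$ is analytic on the closure of $Q$, and it vanishes at infinity. The minimum principle gives (3.1).

It follows from (3.1) that $w'>0$ on $(-\frac12,\frac12)$, and hence $w(y_1)>w(-y_1)$.

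Map $Q$ conformally onto the upper half-plane by

$$
z=\sin\pi y\quad(T=\infty),\qquad z=\mathrm{sn}(2Ky)\ \text{ with }\ K'/K=2T\quad(T<\infty).
\tag{3.2}
$$

In both cases $z(y)$ is odd and crossing symmetric. It has positive real part for $0<\mathrm{Re}\,y<1$ and is imaginary on the physical line. By Schwarz reflection, $w(y)=W(z(y))$ throughout $|\mathrm{Re}\,y|<\frac12$, where $W$ is a Pick function.

**The dual functions.** Fix $p\in\mathbb R$ and set $\phi=1/(p+W)$. Then $-\phi$ is also a Pick function. By Nevanlinna's representation theorem [13], there are a real constant $c$ and a finite positive measure $\mu$ on $\mathbb R\cup\{\infty\}$ such that

$$
\phi(z)=c+\int\frac{1+sz}{z-s}\,d\mu(s),
\tag{3.3}
$$

where the kernel equals $-z$ at $s=\infty$. The vertical sides of $Q$ map to intervals of the positive and negative axes, on which $\mathrm{Im}\,\phi<0$. By Stieltjes inversion, $\mu$ has mass on both half-lines.

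Split $\mu=\mu_1+\mu_2$, putting $s<0$ in $\mu_1$ and $s>0$ in $\mu_2$. Any mass at $0$ or $\infty$ may be shared between them arbitrarily. Define

$$
\psi_j(z)=\int\frac{1+sz}{z-s}\,d\mu_j(s),\qquad Y(z)=c+\psi_1(z)+\psi_2(-z).
\tag{3.4}
$$

The function $Y$ is analytic for $\mathrm{Re}\,z>0$, so $Y(z(y))$ is crossing symmetric. The kernels of $\psi_1(z)$ and $\psi_2(-z)$ are

$$
\pm\left(\frac1{z+|s|}-\frac{|s|z}{z+|s|}\right),
$$

and both fractions have non-negative real part when $\mathrm{Re}\,z>0$. Hence $Y\in\mathcal N$ (appendix B).

Subtracting (3.3) and (3.4) gives

$$
\phi(-z)-Y(z)=2zI_1,\qquad Y(z)-\phi(z)=2zI_2,\qquad I_j=\int\frac{1+s^2}{s^2-z^2}\,d\mu_j(s).
\tag{3.5}
$$

On the physical line $z^2<0$, apart from isolated points, so $I_1$ and $I_2$ are positive. With $\tau_j=I_j/(I_1+I_2)$ we obtain there

$$
Y(z)=\tau_1\,\phi(z)+\tau_2\,\phi(-z),\qquad \tau_j>0,\qquad\tau_1+\tau_2=1 .
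\tag{3.6}
$$

**The bound.** Let $R$ be any admissible R-matrix, written as in (1.8), and define

$$
L=e^{\Lambda_p}\big[(a-pb)\,Y+b\big].
\tag{3.7}
$$

This function is crossing symmetric and belongs to $\mathcal N$. From (1.8) and (2.2),

$$
\frac{R_{1,2}}{R_{1,2}^{(p)}}=e^{\Lambda_p}\big[(a-pb)\,\phi(\pm z)+b\big].
$$

By (3.6), on the physical line

$$
L=\tau_1\frac{R_1}{R_1^{(p)}}+\tau_2\frac{R_2}{R_2^{(p)}} .
\tag{3.8}
$$

Unitarity gives $|L|\le1$ there, and therefore in the whole half-plane. Evaluating at $y_1$,

$$
e^{\Lambda(p)}\,\big|(a_0-p\,b_0)\,Y(z(y_1))+b_0\big|\le1 .
\tag{3.9}
$$

This is a linear bound on $R_{1,2}(y_1)$, and $R^{(p)}$ saturates it. The duality gap is therefore zero.

If $L(y_1)=\pm1$, the maximum principle gives $L\equiv\pm1$. Both weights in (3.8) are strictly positive, so $R=\pm R^{(p)}$ almost everywhere on the physical line, and hence identically.

For $p=\infty$ the same argument applies with $L=f$, whose weights are $k/N$ and $1-k/N$. It gives $|a_0|\le1$ when $b_0=0$.

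**Proof of the theorem.** Given a pair with $b_0\ne0$, choose $p=a_0/b_0$. Then (3.9) reads $|b_0|e^{\Lambda(p)}\le1$, which is (2.4). Conversely, if this holds, the admissible matrix $b_0e^{\Lambda(p)}R^{(p)}$ takes the prescribed value at $y_1$. For $b_0=0$ use $a_0R^{(\infty)}$ in the same way.

Every boundary point has a supporting line that is reached by only one R-matrix. This gives uniqueness and strict convexity. ∎

### 3.2 Vertices

By the theorem, the allowed region is the unit ball of the norm

$$
\|(a_0,b_0)\|=\exp\int\log|a_0+b_0w(it)|\,d\rho_{y_1}(t).
\tag{3.10}
$$

Vertices are the boundary points where this norm is not differentiable.

The norm is smooth near the Neumann points $b_0=0$. In cases (D) and (P) this holds because $w(it)$ is bounded. In case (B) the integrand is $\frac12\log(a_0^2+b_0^2t^2)$, and $d\rho_{y_1}$ decays exponentially.

For $b_0\neq0$ the norm equals $|b_0|e^{\Lambda(a_0/b_0)}$. The function $\Lambda(p)$ is real analytic unless $-p$ lies in the closure of the curve $w(i\mathbb R)$. By (3.1) this leaves three possibilities.

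1. **$p=-w(0)$, in all cases.** Here $\phi$ has a simple pole at $z=0$, so $\mu$ has an atom at $0$. Moving the atom from $\mu_2$ to $\mu_1$ changes $Y$ by $2\mu(\{0\})/z$. Then (3.9) gives distinct supporting lines through the same point, which is therefore a vertex.
2. **$p=-w(iT)=\sinh\eta$, in case (P).** Here $\phi$ has a simple pole at $z=\infty$, so $\mu$ has an atom at $\infty$. Moving it changes $Y$ by a non-zero multiple of $z$, and again we have a vertex.
3. **$p=0$, in case (D),** because $w(it)\to0$ as $|t|\to\infty$. For $k=N/2$ this coincides with the first possibility. For $k<N/2$, eq. (2.8) shows that $\Lambda$ is continuously differentiable, so there is no vertex.

This proves the lists given in section 2.

### 3.3 Dual to the extended analyticity problem

Consider case (D) with $N>4$, so that $\alpha<1$. In the strip $0<\mathrm{Re}\,y<1$ the functions $R_0$, $f$ and $g$ are analytic. By (1.4) and (1.5), every admissible R-matrix continues to this strip with at most one pole, at $y=\alpha$. The pole is absent precisely when $g(\alpha)=g(1-\alpha)=0$.

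Requiring analyticity for $0<\mathrm{Im}\,\theta<\Theta$ therefore has no effect if $\Theta\le\pi\alpha$. For $\pi\alpha<\Theta\le\pi$ it is equivalent to the single linear condition

$$
R_1=R_2\quad\text{at}\quad y=1-\alpha .
\tag{3.11}
$$

For $N=6$ the threshold is $\Theta=3\pi/4$, below the value $0.9\pi$ used in [5].

For finite $p$, the matrix $R^{(p)}$ has $g=ve^{-\Lambda_p}$, which never vanishes. By uniqueness, condition (3.11) removes every point of the original boundary except the two Neumann points.

These become vertices. Define

$$
E(y)=\frac{\sin\pi y}{\pi y}\,\frac{\Gamma(1-\alpha+y)\Gamma(1-\alpha-y)}{\Gamma(1-\alpha)^2},\qquad
E(it)=\prod_{n=1}^\infty\frac{1+t^2/n^2}{1+t^2/(n-\alpha)^2}\in(0,1].
\tag{3.12}
$$

The product $qE$ is a constant times $\sin\pi y\,\Gamma(y-\alpha)\Gamma(1-\alpha-y)$, which is invariant under $y\to1-y$. Its only poles in the strip, at $\alpha$ and $1-\alpha$, are cancelled by the zeros of $g$. Also, $E$ is bounded in $\Sigma$ away from its pole. For any real constant $\kappa$, the function

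$$
L_\kappa=f+2\kappa\,qE\,g=\Big(\frac kN+\kappa E\Big)r_1+\Big(1-\frac kN-\kappa E\Big)r_2
\tag{3.13}
$$

is thus crossing symmetric and bounded.

For $-k/N\le\kappa\le1-k/N$ both weights are non-negative on the physical line. Hence $|L_\kappa(y_1)|\le1$, with equality at the Neumann points. For $y_1\neq1-\alpha$ we have $E(y_1)\ne0$, so these are distinct supporting lines and the Neumann points are vertices, as observed numerically in [5]. For $y_1=1-\alpha$ the region is the segment joining them.

## 4 Conclusions

The three interacting R-matrix bootstrap problems of [5] are solved in the physical region by the inequality (2.4) and the extremal R-matrices (2.2). The solution proves that two of the boundaries are integrable. For the third it gives the previously unknown curve and its vertex.

It also shows that vertices and integrability are separate properties. For the NLSM with $k\ne N/2$, the only true vertex is non-integrable, while the integrable solutions are points with a unique tangent. In all three cases, vertices come from point masses of the spectral measure that can be assigned to either amplitude.

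With extended analyticity we found the exact constraint and proved the appearance of the Neumann vertex. We did not determine the rest of the smaller region, nor did we treat continuation below the physical line. We also leave open the joint bounds on three or more independent amplitudes.

## A The O(N) invariant solution

For the NLSM we take the Neumann solution [7],

$$
R_0(y)=\frac{G(y)}{G(-y)},\qquad G(y)=\frac{\Gamma(\frac14+\frac y2)\,\Gamma(\frac14+\frac{\alpha+y}2)}{\Gamma(1+\frac y2)\,\Gamma(\frac12+\frac{\alpha+y}2)} .
\tag{A.1}
$$

The duplication formula shows that $R_0(y)/R_0(1-y)$ equals $S_I$ at rapidity $i\pi(1-2y)$. In $0\le\mathrm{Re}\,y\le1$, $R_0$ is analytic, tends to $-1$ at infinity, and has a single simple zero, at $y=\frac12$.

Any admissible $R$ continues analytically across the crossing line by the crossing equation. It vanishes at $y=\frac12$ because $S_I(0)=S_+(0)=-S_-(0)=-1$. Thus $R/R_0$ is analytic and bounded.

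For pYB, write $S_I(2x)=e^{2i\delta(x)}$ for real $x$. The phase $\delta$ is odd and analytic, and its derivative is periodic. So, for some $\sigma>0$,

$$
\delta(x)=c_0x+\sum_{n\ge1}c_n\sin n\sigma x ,
$$

with exponentially decaying real coefficients. As a function of $\theta$, define

$$
R_0=\exp\Big(-ic_0\theta-i\sum_{n\ge1}\frac{c_n\sin n\sigma\theta}{\cosh(n\sigma\pi/2)}\Big).
\tag{A.2}
$$

This satisfies $R_0(\frac{i\pi}2-x)=S_I(2x)R_0(\frac{i\pi}2+x)$ and is a phase for real $\theta$. Both $R_0$ and $1/R_0$ are analytic and bounded on the closed physical strip.

## B Growth conditions

A function on $\mathrm{Re}\,\zeta>0$ is *outer* if it has no zeros and the logarithm of its modulus is the Poisson integral of its boundary values. The Smirnov class $\mathcal N$ consists of quotients of a bounded analytic function by a bounded outer function. We use three standard facts [14]:

* $\mathcal N$ is an algebra containing all outer functions and their reciprocals.
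* A function with positive real part is outer.
* A member of $\mathcal N$ whose boundary values are bounded by $C$ almost everywhere is bounded by $C$ inside.

By construction $e^{\pm\Lambda_p}$ is outer. In all three cases $u$ is bounded and $v$ is outer. For $v$ in case (D), this holds because it is analytic and has no zeros on the closed strip, and Stirling's formula gives $\log|v|=O(\log(2+|\zeta|))$. Hence $a,b\in\mathcal N$ if and only if $f,g\in\mathcal N$.

Define the crossing symmetric functions

$$
h_D=\frac{\zeta}{1+\zeta},\qquad h_B=\log(1+\zeta),\qquad h_P=q(y)q(1-y)=\tfrac12\big[\cosh2\nu-\cosh2\nu(1-2y)\big].
$$

Each has positive real part and is therefore outer. In each case $|h/q|$ is bounded above and below by positive constants on $\Sigma$.

If the $r_j$ are bounded, then by (1.5) so are $f$ and $hg$, and thus $f,g\in\mathcal N$.

Conversely, suppose $f,g\in\mathcal N$ and $|r_j|\le1$ on the physical line. Then $f$ and $hg$ have bounded boundary values, so they are bounded. By (1.5), the $r_j$ are bounded in $\Sigma$. This proves the characterization stated after (1.8).

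## C The boundary near the integrable point

Consider case (D) with $\gamma>0$. Set $\zeta_1=\sin\pi y_1$ and fold the integrals onto $t>0$. Write

$$
w(it)=x\,(\gamma/t+i),\qquad x(t)=t\,|\Gamma(\alpha+it)|^2 .
$$

As $t\to\infty$, Stirling's formula gives

$$
x\sim2\pi t^{2\alpha}e^{-\pi t},\qquad \frac{x'}{x}\to-\pi,\qquad d\rho\sim\frac{2\zeta_1}{\pi}\,t^{-2\alpha}\,x\,dt .
\tag{C.1}
$$

For small $p\neq0$ we have $\Lambda'(p)=\int\mathrm{Re}\,(p+w)^{-1}d\rho$. The integral $D_0=\int\mathrm{Re}\,w^{-1}d\rho$ converges, since its integrand is $O(t^{-2\alpha-1})$. Let $t_p=\frac1\pi\log\frac1{|p|}$, and split $\Lambda'(p)-D_0$ at $t=t_p/2$.

For $t<t_p/2$ we have $|w|\ge Ce^{-\pi t}\ge C|p|^{1/2}$ with a constant $C>0$. The difference of the integrands is then at most $2|p|/|w|^2$, and this range contributes $O(|p|^{1/2})$.

For $t>t_p/2$ we have $|p+w|^2=(p^2+x^2)(1+O(1/t))$, uniformly in $p$. This range contributes

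$$
\frac{2\zeta_1}{\pi}\int_{t_p/2}^\infty t^{-2\alpha}\left[\frac{px}{p^2+x^2}\,(1+o(1))-\frac{\gamma}{t}\,\frac{p^2}{p^2+x^2}\,(1+o(1))+O(t^{-2})\right]dt .
\tag{C.2}
$$

As $p\to0$ at fixed $t/t_p$, the ratio $x/|p|$ tends to infinity if $t<t_p$ and to zero if $t>t_p$. The three terms of the integral behave as follows.

* In the first term, change variable using $dt\sim-dx/\pi x$. The factor $|p|x/(p^2+x^2)$ has total integral tending to $\frac12$ and concentrates at $t/t_p=1$. The term gives $\frac12\,\mathrm{sgn}(p)\,t_p^{-2\alpha}(1+o(1))$.
* In the second term, $p^2/(p^2+x^2)$ tends to a unit step at $t/t_p=1$. By dominated convergence the term gives $-\frac{\gamma}{2\alpha}\,t_p^{-2\alpha}(1+o(1))$.
* The third term is $O(t_p^{-2\alpha-1})$.

Since $\gamma/\alpha=\beta$, the sum is

$$
\Lambda'(p)-D_0=\frac{\zeta_1}{\pi}\big(\mathrm{sgn}\,p-\beta+o(1)\big)\,t_p^{-2\alpha}.
$$

The function $\Lambda$ is continuous because (3.10) is a norm. Hence it is differentiable at $0$, with $\Lambda'(0)=D_0$. Using $2\alpha=N/(N-2)$ gives (2.8).

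## References

[1] M. F. Paulos, J. Penedones, J. Toledo, B. C. van Rees and P. Vieira, *The S-matrix bootstrap II: two dimensional amplitudes*, arXiv:1607.06110.

[2] Y. He, A. Irrgang and M. Kruczenski, *A note on the S-matrix bootstrap for the 2d O(N) bosonic model*, arXiv:1805.02812.

[3] L. Córdova and P. Vieira, *Adding flavour to the S-matrix bootstrap*, arXiv:1805.11143.

[4] L. Córdova, Y. He, M. Kruczenski and P. Vieira, *The O(N) S-matrix monolith*, arXiv:1909.06495.

[5] M. Kruczenski and H. Murali, *The R-matrix bootstrap for the 2d O(N) bosonic model with a boundary*, arXiv:2012.15576.

[6] S. Ghoshal and A. B. Zamolodchikov, Int. J. Mod. Phys. A9 (1994) 3841.

[7] S. Ghoshal, Phys. Lett. B334 (1994) 363.

[8] M. Moriconi, *Integrable boundary conditions and reflection matrices for the O(N) nonlinear sigma model*, hep-th/0108039.

[9] A. B. Zamolodchikov and Al. B. Zamolodchikov, Annals Phys. 120 (1979) 253.

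[10] M. Hortaçsu, B. Schroer and H. J. Thun, Nucl. Phys. B154 (1979) 120.

[11] G. Wanders, Nuovo Cim. 23 (1962) 817; A. W. Martin and W. D. McGlinn, Phys. Rev. 136 (1964) B1515.

[12] L. Lempert, Bull. Soc. Math. France 109 (1981) 427.

[13] W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation*, Springer (1974), chapter II.

[14] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press (1970), chapters 2 and 3.
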